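# On the Bloch Theorem and Its Converse: The Current Distributions Allowed in Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which current distributions can flow in equilibrium in charge-conserving lattice systems in two and three dimensions. At any temperature, the current threading a loop of length $\ell$ is $O(\ell\log\ell)$. In two dimensions, the current passing between two points a distance $\ell$ apart is $O(\log\ell)$. If the induced magnetic field is included, with or without the Zeeman energy, the logarithm is cut off at the London length. We then prove the converse: every conserved current obeying these bounds is exactly the ground-state current of a nearest-neighbor quantum Hamiltonian, whose couplings are of the smallest possible order. As an application, we characterize the allowed profiles of a surface current.

## 1. Introduction

Equilibrium currents appear in many theories of correlated electrons, for example at the edges of topological phases and at the surfaces of superconductors that break time-reversal symmetry. The basic restriction on them is the Bloch theorem [1]. Ohashi and Momoi [2] formulated it for superconductors and included the magnetic field induced by the current. They concluded that the total current vanishes, unless the Zeeman energy of the spins stabilizes it.

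The theorem has been developed in several directions. Vignale [3] and Geller [4] bounded the current around a ring. For general lattice models, the current through a complete cross section of area $W$ of a periodic sample of length $L$ is $O(W/L)$ [5,6]. Tada and Koma [7] treated a cylinder of length $L$ and radius $R$ inside an infinite system. Their estimate of the mean current density is $O(1/L+L/R)$, which gives $O(r^{-1/2})$ for a cube of side $r$. They also stressed that the theorem leaves surface currents uncontrolled. Stronger conclusions are known if one assumes a spectral gap [6] or local indistinguishability of Gibbs states [8]. Two questions remain:

1. Without such assumptions, how large can the current through an arbitrary surface be?
2. Which current distributions actually occur?

We answer both, up to numerical constants. A single quantity $N_\lambda(j)$, defined in eq. (2.2), measures the current through loops. Every equilibrium current $j$ needs a hopping strength of at least order $N_\lambda(j)$, and a hopping strength of this order always suffices to produce $j$. To our knowledge, no such converse of the Bloch theorem has been given before.

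Several ideas are borrowed. Relaxing a flow by creating a vortex goes back to Feynman [9] and Abrikosov [10]. In Ginzburg–Landau theory, the ratio of flux to length of a curve governs the first critical field [11]. The cutting of loops in §2.3 is a lattice version of the surgery of Hernandez and Spector [12]. The averaging over discs in §4.1 is modeled on the decomposition of Fefferman and de la Llave [13].

The bound is proved in §2 without the induced magnetic field, and in §3 with it. The converse and its application to surface currents occupy §4, and §5 is a summary.

## 2. Bloch Theorem for an Arbitrary Loop

### 2.1 Definitions

We work on $\mathbb Z^d$ with $d=2$ or $3$, and set $\hbar$, the unit charge and the lattice spacing to one. The letter $C$ denotes numerical constants.

**Geometry.** A *bond field* is a real function on oriented bonds that changes sign with the orientation. *Local* means finitely supported. We write $(d\theta)_{xy}=\theta_y-\theta_x$, and $(du)_p$ for the circulation of a bond field $u$ around the plaquette $p$. The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\|\cdot\|_1$ denote the $\ell^2$ product and the $\ell^2$ and $\ell^1$ norms, with each bond or plaquette counted once. A local $u$ with $du=0$ is the gradient of a local $\theta$.

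A bond field $j$ is *conserved* if $\langle j,d\theta\rangle=0$ for all local $\theta$. In that case $\langle j,u\rangle$ depends only on the *boundary* $z=du$, and we denote it by $I(u)$ or $I(z)$.

A *surface* is a local integer-valued bond field $S$. It counts the crossings of the bonds by a surface of the dual lattice (a curve if $d=2$), so $I(S)$ is the current through that surface.

- For $d=3$, boundaries are divergence-free flows on the dual lattice. A *loop* $\gamma$ is a closed walk on that lattice, and $\ell(\gamma)$ is its number of steps.
- For $d=2$, boundaries are functions with zero sum on the dual sites. A *loop* means a pair $\gamma=\delta_p-\delta_q$, and $\ell(\gamma)=|p-q|_1$.

Every loop is the boundary of a surface. For a parameter $1\le\lambda\le\infty$ we put

$$
\Lambda(r)=\log(2+\min\{r,\lambda\}),\qquad
w(\gamma)=\begin{cases}\Lambda(\ell(\gamma)),&d=2,\\ \ell(\gamma)\,\Lambda(\ell(\gamma)),&d=3,\end{cases}
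\tag{2.1}
$$

$$
N_\lambda(j)=\sup_\gamma\frac{|I(\gamma)|}{w(\gamma)}. \tag{2.2}
$$

The physical system of this section has $\lambda=\infty$. The geometric estimates are proved for all $\lambda$, for later use.

The *vortex energy* of a local bond field $u$ is

$$
\mathcal L_\lambda(u)=\inf_\beta\big\{\|u-\beta\|^2+\lambda^2\|d\beta\|^2\big\}. \tag{2.3}
$$

For $\lambda<\infty$, $\beta$ runs over all local bond fields. For $\lambda=\infty$, it runs over local gradients and the second term is absent. Let $\varepsilon(\xi)=\sum_i4\sin^2(\xi_i/2)$. In Fourier space $|\widehat{du}|^2=\varepsilon|\hat u_\perp|^2$, where $\hat u_\perp$ is the transverse part. Minimizing mode by mode gives, with $z=du$,

$$
\mathcal L_\lambda(u)=\int_{[-\pi,\pi]^d}\frac{|\hat z(\xi)|^2}{\varepsilon(\xi)+\lambda^{-2}}\,\frac{d^d\xi}{(2\pi)^d}. \tag{2.4}
$$

We therefore also write $\mathcal L_\lambda(z)$. Since $\varepsilon\le12$, we have $\mathcal L_\lambda(z)\ge\|z\|^2/13$.

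**Systems.** Each site carries a finite-dimensional space of fermions or spins, whose dimension may depend on the site, and a charge $n_x$ with integer eigenvalues. The Hamiltonian is

$$
H=H_0+\sum_X\Phi_X .
$$

Here $H_0$ commutes with every $n_x$ and is otherwise arbitrary. It may contain Coulomb and exchange interactions, disorder and magnetic impurities. Each $\Phi_X$ is self-adjoint, acts on a finite set $X$, and commutes with $\sum_{x\in X}n_x$. A finite sample is described by omitting the terms outside it.

Let $g_\theta(O)=e^{i\sum\theta_xn_x}Oe^{-i\sum\theta_xn_x}$. For each $X$, fix paths from one point of $X$ to all the others, so that each bond is used by finitely many $X$. Given a vector potential $a$, let $\varphi_y$ be the sum of $a$ along the path to $y$, and put $\Phi_X(a)=g_\varphi(\Phi_X)$. This is the Peierls substitution. For every surface $S$,

$$
\Phi_X(a+2\pi S)=\Phi_X(a),\qquad \Phi_X(a+d\theta)=g_\theta(\Phi_X(a)). \tag{2.5}
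$$

We say that the system has *stiffness* $\kappa$ if, for all $a$ and all local $A$,

$$
\sum_X\big\|\partial_t^2\Phi_X(a+tA)\big\|\le\kappa\|A\|^2 , \tag{2.6}
$$

with the operator norm on the left. This is only an upper bound on the couplings, and no superfluidity is assumed. The Hubbard model with hopping $t$ has $\kappa=2|t|$ at any interaction strength. Uniformly bounded finite-range terms with bounded charges always give $\kappa<\infty$.

The current $j$ in a state $\omega$ is defined by

$$
\langle j,A\rangle=\partial_t\sum_X\omega(\Phi_X(tA))\Big|_{t=0}. \tag{2.7}
$$

For terms beyond nearest neighbors, the paths are part of this definition. The results hold for any choice of paths.

### 2.2 Ground state and finite temperature

We use only one property of equilibrium. For every local $\theta$,

$$
\sum_X\omega\big(g_\theta(\Phi_X)-\Phi_X\big)\ge0. \tag{2.8}
$$

For a ground state this is the variational principle. For a canonical or grand canonical Gibbs state it holds because $g_\theta$ preserves the entropy and the particle number [2]. It survives the thermodynamic limit and the subsequent removal of a symmetry-breaking field. It also holds for all infinite-volume ground states and KMS states, by passivity [14].

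Taylor's formula and eq. (2.6) give

$$
\sum_X\omega\big(\Phi_X(A)-\Phi_X\big)\le\langle j,A\rangle+\frac\kappa2\|A\|^2 . \tag{2.9}
$$

Taking $A=t\,d\theta$ with small $t$ of either sign shows that $j$ is conserved.

Next take $A=2\pi(d\theta-S)$, which describes a trial state with a vortex on the boundary of $S$. By eq. (2.5), the left side of eq. (2.9) is then of the form (2.8). Hence

$$
0\le-2\pi I(S)+2\pi^2\kappa\|S-d\theta\|^2 .
$$

Optimizing over $\theta$ and using both signs of $S$, we obtain

$$
|I(S)|\le\pi\kappa\,\mathcal L_\lambda(S)\qquad\text{for every surface }S, \tag{2.10}
$$

with $\lambda=\infty$.

### 2.3 Current through a loop

We now show, for any $\lambda$, that eq. (2.10) implies $N_\lambda(j)\le C\kappa$.

For $d=2$ we have $|\hat\gamma(\xi)|^2\le\min\{4,\ell^2|\xi|^2\}$ and $\varepsilon(\xi)\ge4|\xi|^2/\pi^2$. Equation (2.4) gives $\mathcal L_\lambda(\gamma)\le C\Lambda(\ell)$, as required.

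For $d=3$ a tightly wound loop can have energy much larger than $\ell\Lambda(\ell)$, so we cut it first. By eq. (2.4), $\mathcal L_\lambda(z)=\langle z,Gz\rangle$, where the positive operator $G=(-\Delta+\lambda^{-2})^{-1}$ acts on each component. Its kernel is $\int_0^\infty e^{-t/\lambda^2}p_t(x)\,dt$. The standard heat-kernel bound $0\le p_t(x)\le C(1+t+|x|^2)^{-3/2}$ gives

$$
0\le G(x)\le C\min\{(1+|x|)^{-1},\ \lambda^2(1+|x|)^{-3}\}.
$$

Call a walk *spread* if the starting points of its steps satisfy $|x_m-x_{m'}|_1\ge|m-m'|/2$. Summing the last bound over pairs of steps shows that a spread walk $\sigma$ of $s$ steps obeys

$$
\langle\sigma,G\sigma\rangle\le Cs\Lambda(s). \tag{2.11}
$$

Let $\gamma=(x_0,\dots,x_\ell=x_0)$ be a loop. Among the pairs $i<k$ with $|x_i-x_k|_1\le(k-i)/2$, choose one with the smallest $s=k-i$. Such pairs exist, since $(0,\ell)$ is one. By minimality, the arc $\sigma$ from $x_i$ to $x_k$ is spread. A shortest walk $\sigma'$ between the same points is also spread, and it has at most $s/2$ steps. Positivity of $G$ and eq. (2.11) give, for the loop $\sigma-\sigma'$,

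$$
\mathcal L_\lambda(\sigma-\sigma')\le2\langle\sigma,G\sigma\rangle+2\langle\sigma',G\sigma'\rangle\le Cs\Lambda(s).
$$

Replacing $\sigma$ by $\sigma'$ shortens $\gamma$ by at least $s/2$. We repeat this until nothing is left. The result is $\gamma=\sum_i\gamma_i$ with

$$
\mathcal L_\lambda(\gamma_i)\le Cs_i\Lambda(\ell),\qquad\sum_is_i\le2\ell .
$$

Applying eq. (2.10) to each $\gamma_i$ gives $|I(\gamma)|\le C\kappa\,\ell\Lambda(\ell)$. This proves the following.

**Theorem 1.** *In any equilibrium state of a system with stiffness $\kappa$, the current is conserved and $N_\infty(j)\le C\kappa$.*

A bound on loops controls all real boundaries. Let $T_v$ denote translation by $v$.

**Lemma 1.** *Let $j$ be conserved with $N=N_\lambda(j)<\infty$. Let $z$ be a real boundary and $r\ge1$ an integer.*

*(a) If $z$ is supported in a cube of side $r$, then $|I(z)|\le CN\|z\|_1\Lambda(r)$.*

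*(b) If $|v|_1\le r$, then $|I(z)-I(T_vz)|\le CN\|z\|_1\Lambda(r)$, whatever the support of $z$.*

*Proof.* For $d=2$, part (a) follows by pairing the positive and negative parts of $z$. Part (b) follows from $z-T_vz=\sum_pz_p(\delta_p-\delta_{p+v})$.

For $d=3$, follow the direction of the flow $z$ until a site repeats. Subtract the largest multiple of the resulting simple loop that reverses no link of the flow, and iterate. This gives $z=\sum c_i\gamma_i$ with $c_i>0$, with simple loops $\gamma_i$ in the support of $z$, and with $\sum c_i\ell(\gamma_i)=\|z\|_1$.

In case (a) each loop has length at most $(r+1)^3$, and $\Lambda((r+1)^3)\le3\Lambda(r)$. This proves (a).

For (b) it suffices to treat one loop $\gamma$ of length $\ell$. If $\ell\le r$, bound $I(\gamma)$ and $I(T_v\gamma)$ separately. Otherwise cut $\gamma$ into at most $2\ell/r$ arcs of length at most $r$. Join the ends of each arc to their translates by copies of one fixed shortest path. This expresses $\gamma-T_v\gamma$ as a sum of at most $2\ell/r$ loops of length at most $4r$. Since $\Lambda(4r)\le2\Lambda(r)$, part (b) follows. ∎

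Apply (a) to $z=du$, where $u$ is the indicator of the bonds of one direction in a cube of side $r$. Then $\|z\|_1\le Cr^{d-1}$, so

$$
|\text{mean current density in the cube}|\le CN_\lambda(j)\,\Lambda(r)/r . \tag{2.12}
$$

Theorem 1 thus improves the rate $r^{-1/2}$ mentioned in §1 to $(\log r)/r$.

### 2.4 Circulating currents

Free fermions already show that the logarithm is necessary. For $d=2$, regard the boundaries of the squares $[-r,r]^2$, $r\ge1$, as independent rings of $L=8r$ sites. Give each ring spinless hopping $t>0$ and total phase $\pi/2$, so that $\kappa=t$.

The ground state fills the momenta $k=(2\pi m+\pi/2)/L$ with $-L/4\le m<L/4$. The current around the ring has magnitude

$$
\frac{2t}{L}\Big|\sum_k\sin k\Big|=\frac{t}{L\cos(\pi/2L)}\ge\frac t{8r},
$$

and its direction is the same for all rings. A radial segment crossing the first $R$ rings therefore carries at least $(t/8)\log R$. If such planes are stacked in $d=3$, a square of side $R$ with one edge along the axis carries at least $(t/8)R\log R$.

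## 3. Extension to the Case with Induced Magnetic Field

### 3.1 Definitions

We now let the vector potential respond to the current. It is treated classically, as in ref. [2]. The total energy is

$$
H_0+\sum_X\Phi_X(a)+\sum_p\Big[\frac{(da)_p^2}{2\mu}-m_p\,(da)_p\Big]. \tag{3.1}
$$

Here $\mu$ is the permeability and $m_p$ is the spin magnetization, a local observable commuting with all $n_x$. The last term is the Zeeman energy, and no bound on its strength is needed. For $d=2$ the field is two-dimensional as well, as in a sample that is uniform along the third axis.

The current is given by eq. (2.7) with $\Phi_X(a+tA)$ in place of $\Phi_X(tA)$. We put

$$
\lambda=(\kappa\mu)^{-1/2},
$$

which is the London length of a superfluid with stiffness $\kappa$. We assume $\lambda\ge1$. For smaller values the bounds below hold with $\lambda=1$, because $\mathcal L_\lambda$ increases with $\lambda$.

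### 3.2 Zero and finite temperature

In equilibrium, the free energy is minimal under local changes of the electronic state and of $a$. We need only the changes $a\to a+\alpha$ with $\alpha$ local and $\omega$ fixed. They leave the entropy unchanged, so they cannot lower the energy (3.1).

Put $h=da/\mu-\omega(m)$. For any surface $S$, eq. (2.5) lets us replace $\alpha$ by $\alpha-2\pi S$ in the terms $\Phi_X$. Hence

$$
0\le\langle j,\alpha-2\pi S\rangle+\frac\kappa2\|\alpha-2\pi S\|^2+\langle h,d\alpha\rangle+\frac{\kappa\lambda^2}2\|d\alpha\|^2. \tag{3.2}
$$

Taking $S=0$ and $\alpha$ small gives Ampère's law,

$$
\langle j,\alpha\rangle+\langle h,d\alpha\rangle=0 .
$$

In particular $j$ is conserved. Ampère's law also cancels the term $\langle h,d\alpha\rangle$ in eq. (3.2), and with it the whole Zeeman contribution. Setting $\alpha=2\pi\beta$ leaves

$$
I(S)\le\pi\kappa\big(\|S-\beta\|^2+\lambda^2\|d\beta\|^2\big).
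$$

This is eq. (2.10) with finite $\lambda$, so §2.3 applies.

By Lemma 1(a), the functional $I$ on boundaries now has norm at most $C\kappa\log(2+\lambda)$ with respect to $\|\cdot\|_1$. The Hahn–Banach theorem represents it by a bounded plaquette field $M$.

**Theorem 2.** *With the induced field and an arbitrary Zeeman coupling, every equilibrium current is conserved and satisfies $N_\lambda(j)\le C\kappa$. Moreover, it is the curl of a bounded magnetization: for all local $u$,*

$$
\langle j,u\rangle=\langle M,du\rangle,\qquad\sup_p|M_p|\le C\kappa\log(2+\lambda).
$$

The exception left open in ref. [2] therefore does not occur in this setting. In a finite sample the total current vanishes, as one sees by taking $\theta$ linear on the sample in $\langle j,d\theta\rangle=0$. In an infinite one, its mean density over a cube of side $r$ is $O(1/r)$ by eq. (2.12).

## 4. Converse of the Bloch Theorem

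In this section, $j$ is any conserved bond field with $N=N_\lambda(j)<\infty$, and $1\le\lambda\le\infty$. We construct a ground state that carries it.

The hypothesis concerns one loop at a time, whereas a ground state must be stable against every configuration of vortices. Such vortices can screen one another, so their energy is not a sum of loop energies. Sections 4.1 and 4.2 deal with this point.

### 4.1 Averaging of the vorticity

Let $B_r\subset\mathbb R^2$ be the disc of radius $r=2^k$ about the origin. Define a probability distribution on $\mathbb Z^2$ by

$$
D_k(x)=\frac{\text{area of }B_r\cap(x+[-\frac12,\frac12]^2)}{\pi r^2}.
$$

For $d=2$ put $P_k=D_k$. For $d=3$ let $P_k$ be the convolution of the three copies of $D_k$ in the coordinate planes. In both cases $P_k$ is supported within distance $C2^k$ of the origin. Put $k_*=\lfloor\log_2\lambda\rfloor$, with $k_*=\infty$ if $\lambda=\infty$.

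**Lemma 2.** *If $\nu=dS$ is the boundary of a surface, then*

$$
\|\nu\|_1+\sum_{k=1}^{k_*}\|P_k*\nu\|_1\le C\mathcal L_\lambda(\nu).
$$

*Proof.* Since $\nu$ is integer-valued, $\|\nu\|_1\le\|\nu\|^2\le13\,\mathcal L_\lambda(\nu)$.

First let $d=2$, and identify the dual sites with $\mathbb Z^2$. For $y\in\mathbb R^2$, let $F_r(y)$ be the sum of $\nu$ over the disc $y+B_r$. Then $\pi r^2(D_k*\nu)(x)$ is the integral of $F_r$ over the unit cell centered at $x$. The key point is that $F_r$ is an integer, so $|F_r|\le F_r^2$.

The Fourier transform of the indicator of $B_r$ is $2\pi rJ_1(r|\xi|)/|\xi|$, and $|J_1(s)|\le C\min\{s,s^{-1/2}\}$. By Plancherel's theorem,

$$
\|D_k*\nu\|_1\le\frac1{\pi r^2}\int_{\mathbb R^2}F_r^2\,dy
\le C\int_{\mathbb R^2}|\hat\nu(\xi)|^2\min\Big\{r^2,\frac1{r|\xi|^3}\Big\}\,d^2\xi .
$$

Summed over dyadic $r$ with $1\le r\le\lambda$, the last factor is at most $C\min\{\lambda^2,|\xi|^{-2},|\xi|^{-3}\}$.

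The function $\hat\nu$ is periodic, so we fold the integral onto $[-\pi,\pi]^2$. The central cell contributes a weight at most $C/(\varepsilon+\lambda^{-2})$. The other cells contribute a bounded weight, since $\sum_{m\in\mathbb Z^2\setminus\{0\}}|m|^{-3}<\infty$. This too is at most $C/(\varepsilon+\lambda^{-2})$. Equation (2.4) now proves the case $d=2$.

For $d=3$, consider the component of $\nu$ on plaquettes parallel to the $12$-plane. Convolution with a probability distribution does not increase the $\ell^1$ norm, so we may keep only the factor $D_k$ in that plane. We then apply the two-dimensional result in each plane $x_3=\text{const}$.

Any trial field $\beta$ in eq. (2.3) restricts to a trial field in each of these planes, and the planes have no bonds or plaquettes in common. The two-dimensional vortex energies therefore sum to at most $\mathcal L_\lambda(\nu)$. The other two components are treated in the same way. ∎

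### 4.2 From one loop to arbitrary vortex configurations

Let $\nu_0=\nu=dS$, $\nu_k=P_k*\nu_{k-1}$ and $\rho_k=\|\nu_k\|_1$. Each $\nu_k$ is a real boundary. The sequence $\rho_k$ is nonincreasing, and $\rho_k\le\|P_k*\nu\|_1$ for $k\ge1$. Lemma 2 gives

$$
\sum_{k=0}^{k_*}\rho_k\le C\mathcal L_\lambda(\nu). \tag{4.1}
$$

For $k<k'$, the boundary $\nu_{k'}$ is an average of translates of $\nu_k$ over distances at most $C2^{k'}$. By Lemma 1(b),

$$
|I(\nu_k)-I(\nu_{k'})|\le CNk'\rho_k . \tag{4.2}
$$

Summing this over every $k$ would lose a logarithm. We use it only along $k=0,1,2,4,\dots,2^b$, where the integer $b$ is chosen as follows.

- If $\lambda=\infty$, take $b$ so large that $\nu$ lies in a cube of side $2^{2^b}$.
- If $2\le\lambda<\infty$, take the largest $b$ with $2^b\le k_*$. Then $\log(2+\lambda)\le C2^b$.

In both cases Lemma 1(a) gives $|I(\nu_{2^b})|\le CN2^b\rho_{2^b}$. Adding the estimates (4.2), we find

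$$
|I(\nu)|\le CN\Big(\rho_0+\sum_{i=0}^b2^i\rho_{2^i}\Big)\le CN\sum_{k=0}^{2^b}\rho_k .
$$

The last step uses the monotonicity of $\rho_k$. If $\lambda<2$, Lemma 1(a) gives $|I(\nu)|\le CN\rho_0$ directly.

With eq. (4.1), we conclude that there is a numerical constant $C_1$ such that

$$
|I(S)|\le C_1N\,\mathcal L_\lambda(S)\qquad\text{for every surface }S. \tag{4.3}
$$

### 4.3 Construction of the ground state

**The model.** Applying eq. (2.2) to a surface that crosses a single bond gives $\sup_e|j_e|\le CN$. Hence there is a numerical constant $C_2$ such that any positive $\kappa\ge C_2N$ satisfies

$$
\kappa\ge20\sup_e|j_e|,\qquad\kappa\ge20\pi C_1N. \tag{4.4}
$$

Fix such a $\kappa$. We use an array of Josephson junctions with finitely many charge states on each island.

Choose positive integers $q_x$ with $\sum_x1/q_x<1/200$. The space at $x$ is spanned by the functions $e^{im\vartheta_x}$ with $0\le m<q_x$, and $n_x=-i\partial/\partial\vartheta_x$. Let $c_x$ be the compression of $e^{i\vartheta_x}$ to this space. For a positively oriented bond $e=(x,y)$, put

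$$
V_e(t)=\frac\kappa2(1-\cos t)+j_e\sin t,
$$

$$
W_e(t)=\frac\kappa2-\frac12\Big[\Big(\frac\kappa2+ij_e\Big)e^{it}c_x^\dagger c_y+\text{h.c.}\Big].
$$

The operator $W_e(t)$ is the compression of $V_e(\vartheta_y-\vartheta_x+t)$. It conserves charge, its dependence on $t$ is the Peierls substitution, and $\|W_e''\|\le\kappa$.

For $|t|\le\pi$ we have $1-\cos t\ge2t^2/\pi^2$ and $|t-\sin t|\le\pi t^2/6$. With eq. (4.4), these give

$$
V_e(t)-j_et\ge\frac\kappa{16}t^2\qquad(|t|\le\pi). \tag{4.5}
$$

Quantum fluctuations shift the current away from $j$. We now show that the phases of the junctions can be tuned to restore it exactly.

**Finite volume.** Let $\Omega$ be a box, and let $\mathcal C$ be the space of bond fields supported on the bonds touching $\Omega$. Its curl-free elements form the subspace $\mathcal G$ of gradients of functions supported in $\Omega$. Put $\mathcal A=\mathcal C$ if $\lambda<\infty$. If $\lambda=\infty$, put $\mathcal A=\mathcal G$ and omit all terms containing $\lambda^2$.

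For $A\in\mathcal C$, let $H_\Omega(A)=\sum_eW_e(A_e)$. The sum runs over the bonds touching $\Omega$, and $c_y$ is replaced by $1$ for $y\notin\Omega$. Define

$$
Q(A)=\min_{\beta\in\mathcal A}\big\{\|A-\beta\|^2+\lambda^2\|d\beta\|^2\big\}\ \ge\ \mathcal L_\lambda(A),
$$

$$
E(A,\alpha,\psi)=\langle\psi|H_\Omega(A+\alpha)|\psi\rangle-\langle j,A+\alpha\rangle+\frac{\kappa\lambda^2}2\|d\alpha\|^2 .
$$

Let $f(A)$ be the minimum of $E$ over $\alpha\in\mathcal A$ and unit vectors $\psi$. This minimum is attained. Indeed, after minimizing over $\psi$, the function depends on $\alpha$ only modulo $\mathcal G$. On that quotient it is the sum of a bounded continuous term, a linear term and a positive definite quadratic term.

By gauge covariance and the conservation of $j$, $f$ is a continuous function on the finite-dimensional space $\mathcal C/\mathcal G$. On that space $\sqrt Q$ is a norm. We compare $f$ at the center and on the boundary of the ball $Q\le1/4$.

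*At the center,* take $\alpha=0$ and let $\psi$ be the product of the uniform superpositions of charge states. Then $\langle c_x\rangle=1-1/q_x$, so $\langle W_e(0)\rangle\le\frac\kappa2(1/q_x+1/q_y)$. Hence

$$
f(0)\le d\kappa\sum_x\frac1{q_x}<\frac\kappa{64}. \tag{4.6}
$$

*On the boundary,* $Q(A)=1/4$. Since $H_\Omega$ is the compression of a multiplication operator,

$$
\langle\psi|H_\Omega(A+\alpha)|\psi\rangle\ge\min_\vartheta\sum_eV_e\big((A+\alpha+d\vartheta)_e\big),
$$

where $\vartheta=0$ outside $\Omega$. Absorb the minimizing $d\vartheta$ into $\alpha$, which does not change the other terms of $E$. Write $A+\alpha=B+2\pi S$, with $|B_e|\le\pi$ and a surface $S\in\mathcal C$. Equation (4.5) gives

$$
E\ge\frac\kappa{16}\big(\|B\|^2+\lambda^2\|d\alpha\|^2\big)-2\pi I(S)\ge\frac\kappa{16}Q(A-2\pi S)-2\pi I(S). \tag{4.7}
$$

If $dS=0$, then $S\in\mathcal G$ and the right side equals $\kappa/64$. Otherwise $Q(S)\ge\mathcal L_\lambda(S)\ge1/13$, and

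$$
\sqrt{Q(A-2\pi S)}\ge2\pi\sqrt{Q(S)}-\tfrac12\ge\pi\sqrt{Q(S)} .
$$

By eqs. (4.3) and (4.4), the right side of eq. (4.7) is then at least

$$
\kappa\Big(\frac{\pi^2}{16}-\frac1{10}\Big)Q(S)>\frac\kappa{64}.
$$

Thus $f\ge\kappa/64>f(0)$ on the boundary, and $f$ attains its minimum over the ball at an interior point $A_\Omega$.

Let $(\alpha_\Omega,\psi_\Omega)$ attain $f(A_\Omega)$. The smooth function $(A,\alpha)\mapsto E(A,\alpha,\psi_\Omega)$ is at least $f(A)$, so it has a local minimum at $(A_\Omega,\alpha_\Omega)$. Its derivative in $A$ vanishes there:

$$
\big\langle\psi_\Omega\big|W_e'\big((A_\Omega+\alpha_\Omega)_e\big)\big|\psi_\Omega\big\rangle=j_e\qquad\text{for every bond touching }\Omega. \tag{4.8}
$$

If $\lambda<\infty$, the vanishing of the derivative in $\alpha$, combined with eq. (4.8), gives $d\alpha_\Omega=0$. In both cases, then, $\alpha_\Omega\in\mathcal G$, and a gauge transformation of $\psi_\Omega$ makes it zero.

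So $\psi_\Omega$ is a ground state of $H_\Omega(A_\Omega)$ with current exactly $j$. Moreover, for all $\psi$ and all $\alpha\in\mathcal A$,

$$
\langle\psi|H_\Omega(A_\Omega+\alpha)|\psi\rangle-\langle j,\alpha\rangle+\frac{\kappa\lambda^2}2\|d\alpha\|^2\ \ge\ \langle\psi_\Omega|H_\Omega(A_\Omega)|\psi_\Omega\rangle . \tag{4.9}
$$

**Infinite volume.** By compactness, there is a sequence $\Omega\uparrow\mathbb Z^d$ along which each $e^{i(A_\Omega)_e}$ converges to some $e^{i\eta_e}$, and the states converge on local observables to some $\omega$. Equation (4.8) passes to the limit. So does the inequality (4.9) for any fixed local change of the state and any fixed local $\alpha$, because the energy difference involves finitely many terms.

For $\lambda=\infty$, it follows that $\omega$ is a ground state of $\sum_eW_e(\eta_e)$ with current $j$.

For $\lambda<\infty$, set $\mu=1/(\kappa\lambda^2)$ and $m=0$. We need a vector potential $a^0$ obeying Ampère's law,

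$$
\langle da^0,d\alpha\rangle=-\mu\langle j,\alpha\rangle\qquad\text{for all local }\alpha .
$$

Let $d^*$ be the adjoint of $d$. On local fields, the kernel of $d^*d$ consists of gradients, which $j$ annihilates. Hence $d^*d\alpha\mapsto-\mu\langle j,\alpha\rangle$ is a well-defined linear functional. Any linear extension of it to all local fields is given by a bond field $a^0$, which has the required property.

Take $\Phi_e(a)=W_e(\eta_e+a_e-a^0_e)$. The two $\psi$-independent terms on the left of eq. (4.9) are exactly the change of field energy under $a^0\to a^0+\alpha$. Thus no local change of the state and the field lowers the total energy of $(\omega,a^0)$. We have proved the converse.

**Theorem 3.** *Let $d\in\{2,3\}$ and $1\le\lambda\le\infty$, and let $j$ be a conserved bond field with $N_\lambda(j)<\infty$. For every positive $\kappa\ge C_2N_\lambda(j)$, there is a charge-conserving nearest-neighbor quantum system of stiffness $\kappa$ that has a ground state with current exactly $j$. For $\lambda<\infty$, the system is coupled to the induced field and has London length $\lambda$.*

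For $\lambda=\infty$ the current can be made spontaneous, in the sense that the Hamiltonian is time-reversal invariant. Add a neutral Ising variable $s_x=\pm1$ at each site. On the bond $(x,y)$ use:

- $W_e$ if $s_x=s_y=1$;
- the complex conjugate of $W_e$ in the charge basis if $s_x=s_y=-1$;
- the constant $3\kappa$ otherwise.

The resulting Hamiltonian is invariant under conjugation combined with $s\to-s$.

Fix $s=1$ outside $\Omega$. For any configuration $s$ the domains decouple, and conjugation does not change the ground-state energy of a domain. Since $W_e\le2\kappa$, restoring $W_e$ on the domain walls lowers the energy. Hence $s\equiv1$ is optimal, and the ground state constructed above remains a ground state.

### 4.4 Application to the spontaneous surface current

Consider a current flowing along the second axis, which depends only on the depth $x_1$ and vanishes for $x_1<0$. Let $J(R)$ be the net current in the layers $x_1<R$, per unit width if $d=3$. Then

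$$
C^{-1}N_\lambda(j)\ \le\ \sup_{R\ne R'}\frac{|J(R)-J(R')|}{\Lambda(|R-R'|)}\ \le\ CN_\lambda(j). \tag{4.10}
$$

For $d=2$ this is immediate from eq. (2.2).

For $d=3$, the right inequality follows by taking a square of side $|R-R'|$ normal to the flow. For the left one, note that $I(\gamma)$ is the sum of $\pm J$ over the steps of $\gamma$ along the third axis. The signs add up to zero, so we may subtract the value of $J$ at one point of $\gamma$. Each term is then at most $\Lambda(\ell(\gamma))$ times the supremum in eq. (4.10).

Theorems 1–3 now show that *a profile $J$ occurs in equilibrium if and only if the supremum in eq. (4.10) is finite.* The necessity holds in particular for a semi-infinite sample. In the realization of Theorem 3, the region $x_1<0$ is a medium that carries no current. There are three consequences.

1. **No counter current is required at any finite depth.** The compensation found in ref. [2] holds in a finite sample, but it may take place at the opposite surface, in agreement with refs. [5,7]. Without the induced field, even the divergent profile $J(R)=\log(1+R)$, $R\ge0$, occurs. Faster than logarithmic growth does not.

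2. **The induced field bounds the net surface current.** At every depth and temperature, $|J(R)|\le C\kappa\log(2+\lambda)$, whatever the Zeeman coupling.

3. **The rate in eq. (2.12) is optimal.** Take a uniform current density $\Lambda(r)/r$ in a slab of thickness $r$. Since $\Lambda(s)/s$ is decreasing, the supremum in eq. (4.10) is at most $1$. This current therefore occurs with a stiffness independent of $r$. In particular, the rate $1/L$ known for a whole periodic sample [5,6] does not hold uniformly for subregions when $\lambda=\infty$.

## 5. Summary

We have obtained a necessary and sufficient form of the Bloch theorem for lattice systems in two and three dimensions.

1. A bond field $j$ is an equilibrium current of some system with finite stiffness and London length $\lambda$ if and only if it is conserved and $N_\lambda(j)<\infty$. The smallest possible stiffness lies between $N_\lambda(j)/C$ and $CN_\lambda(j)$.

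2. The necessary condition holds at all temperatures, without assumptions on gaps, correlations or translation symmetry. With the induced field it holds for any Zeeman coupling, and the current is the curl of a bounded magnetization.

3. The mean current density in a cube of side $r$ is at most $C\kappa\Lambda(r)/r$, and this rate is optimal. The allowed surface profiles are characterized by eq. (4.10).

The results concern lattice models, and the magnetic field is classical. The converse is proved at zero temperature, with site spaces that are finite-dimensional but not of bounded dimension. We do not know whether every allowed current can also be realized at a fixed positive temperature, or with a fixed number of orbitals per site.

## References

[1] D. Bohm, Phys. Rev. **75** (1949) 502.

[2] Y. Ohashi and T. Momoi, J. Phys. Soc. Jpn. **65** (1996) 3254; arXiv:cond-mat/9606182.

[3] G. Vignale, Phys. Rev. B **51** (1995) 2612.

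[4] M. R. Geller, *Current-carrying ground states in mesoscopic and macroscopic systems*, arXiv:cond-mat/9506144.

[5] H. Watanabe, J. Stat. Phys. **177** (2019) 717; arXiv:1904.02700.

[6] S. Bachmann and M. Fraas, *On the absence of stationary currents*, arXiv:2001.05093.

[7] Y. Tada and T. Koma, J. Stat. Phys. **165** (2016) 455; arXiv:1605.06586.

[8] J. Lampart, M. Moscolari, S. Teufel and T. Wessel, *Equality of magnetization and edge current for interacting lattice fermions at positive temperature*, arXiv:2403.17566.

[9] R. P. Feynman, Prog. Low Temp. Phys. **1** (1955) 17.

[10] A. A. Abrikosov, Sov. Phys. JETP **5** (1957) 1174.

[11] C. Román, E. Sandier and S. Serfaty, *Bounded vorticity for the 3D Ginzburg–Landau model and an isoflux problem*, arXiv:2110.06858.

[12] F. Hernandez and D. Spector, *Fractional integration and optimal estimates for elliptic systems*, arXiv:2008.05639.

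[13] C. Fefferman and R. de la Llave, Rev. Mat. Iberoamericana **2** (1986) 119.

[14] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58** (1978) 273.
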